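\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{mathrsfs,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\LL}{\mathbb L}
\newcommand{\DD}{\mathbb D}
\newcommand{\TT}{\mathbb T}
\newcommand{\calE}{\mathcal E}
\newcommand{\calF}{\mathcal F}
\newcommand{\g}{\mathfrak g}
\newcommand{\Qpbar}{\overline{\mathbb Q}_p}
\newcommand{\Qlbar}{\overline{\mathbb Q}_l}
\newcommand{\Qlambar}{\overline{\mathbb Q}_{\lambda}}
\newcommand{\fisocd}[1]{\textbf{F-Isoc}^{\dagger}(#1)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\dlog}{dlog}

\numberwithin{equation}{section}
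\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Rank 2 Local Systems and Abelian Varieties: an $l$-adic Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krishnamoorthy and P\'al proved that a semisimple overconvergent $F$-isocrystal on a smooth variety over $\Fq$ comes generically from an abelian scheme, provided that its Frobenius polynomials are rational and its irreducible summands have rank 2, determinant $\Qpbar(-1)$, and infinite monodromy at infinity. We give a short proof that needs neither logarithmic crystals nor space-filling curves. Its main ingredient is an explicit height bound, up to isogeny, for abelian varieties over a function field with a place of totally degenerate reduction.

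The argument also proves the $l$-adic form of the theorem without assuming that crystalline companions exist.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finite field $\Fq$ of characteristic $p$ and a prime $l\neq p$. A \emph{coefficient object} on a smooth variety $X/\Fq$ is either a lisse $\Qlbar$-sheaf or an object of $\fisocd{X}_{\Qpbar}$, the category of overconvergent $F$-isocrystals with $\Qpbar$-coefficients. Its reverse characteristic polynomial of Frobenius at a closed point $x$ is written $P_x(-,t)$. An abelian scheme $\pi\colon A\to X$ has a lisse sheaf $H^1(A):=R^1\pi_*\Qlbar$ and a contravariant Dieudonn\'e crystal $\DD(A[p^\infty])$.

\begin{defn}\label{def:infinite}
A coefficient object on $X$ has \emph{infinite local monodromy at infinity} if there is no alteration $X'\to X$, with $X'$ dense and open in a smooth projective variety $\bar X'$, such that its pullback to $X'$ extends to $\bar X'$.
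\end{defn}

Our purpose is to give a simpler proof of the following result \cite[Theorem 1.2]{KP}.

\begin{thm}[Krishnamoorthy--P\'al]\label{thm:main}
Let $X/\Fq$ be smooth, geometrically connected and quasi-projective, and let $\calE\in\fisocd{X}_{\Qpbar}$ be semisimple. Assume that
\begin{itemize}
\item $P_x(\calE,t)\in\QQ[t]$ for all closed points $x$ of $X$;
\item the irreducible summands of $\calE$ have rank 2, determinant $\Qpbar(-1)$, and infinite local monodromy at infinity.
\end{itemize}
Then $\calE|_U\cong\DD(A[p^\infty])\otimes\Qpbar$ for some dense open $U\subset X$ and some abelian scheme $A\to U$.
\end{thm}

In \cite{KP} the isocrystal has $\QQ_p$-coefficients. That is a special case, since extension of scalars preserves semisimplicity. We deduce Theorem \ref{thm:main} from a statement about lisse sheaves; companions are recalled in Definition \ref{def:companion}.

\begin{thm}\label{thm:ladic}
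Let $X$ be as above and let $L$ be an irreducible lisse $\Qlbar$-sheaf on $X$ with rank 2, determinant $\Qlbar(-1)$, and infinite local monodromy at infinity. Let $\LL$ be the direct sum of the distinct $l$-adic companions of $L$. Then there are a dense open $U\subset X$ and an abelian scheme $A\to U$ with $H^1(A)\cong\LL|_U$. Moreover $\End(A)\otimes\QQ$ is a field, and its eigenspaces in $H^1(A)$ are the companions of $L|_U$.
\end{thm}

\begin{cor}\label{cor:padic}
Let $X$ be as above. An irreducible object of $\fisocd{X}_{\Qpbar}$ with rank 2, determinant $\Qpbar(-1)$, and infinite local monodromy at infinity is, over some dense open $U\subset X$, a summand of $\DD(A[p^\infty])\otimes\Qpbar$ for an abelian scheme $A\to U$.
\end{cor}

In \cite[Corollaries 1.3, 1.4]{KP} such abelian schemes are obtained when all crystalline companions exist, for instance when the trace field has only one prime above $p$. That hypothesis can now also be removed by Kedlaya's construction of crystalline companions in every dimension \cite{KedII}. We make no use of that construction.

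Here is an outline of the proof of Theorem \ref{thm:ladic}. After a finite extension of its function field, $X$ is birational to a family of curves $C\to S$ with a cusp at which $L$ has nontrivial unipotent monodromy. A theorem of Drinfeld gives an abelian scheme on each closed fibre $C_s$, totally degenerate at the cusp. We choose it in its $p$-power isogeny class so that its period lattice has the least possible discriminant. The Kodaira--Spencer map and its Frobenius twists then bound its height independently of $s$ (Appendix \ref{app}). The resulting maps to the moduli space of abelian varieties therefore lie in a scheme of finite type, so one of them moves in a family that dominates $S$. Geometric monodromy is constant in this family. Hence $L$ occurs geometrically in an abelian scheme over the generic curve, and a computation at the cusp shows that it occurs over a finite extension. Weil restriction and passage to a simple factor finish the proof.

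\begin{rem}
We compare this with the proof in \cite{KP}. Both rely on Drinfeld's theorem for curves, on $l$-adic companions, and on the Tate isogeny theorem. We also follow \cite{KP} in using Zarhin's trick, the minimal compactification and Weil restriction. In \cite{KP} the Hodge bundles on curves are controlled by a logarithmic Dieudonn\'e lattice in $\calE$. This requires semistable reduction for isocrystals, slope bounds, the theories of de Jong and Kato--Trihan, and a uniqueness theorem for logarithmic extensions. The maps on curves are then glued along space-filling curves, using Bertini and Lefschetz theorems. We replace the first part by Proposition \ref{prop:height}, and the second by a Hom scheme and specialization of tame covers. Isocrystals occur only in the final translation.
\end{rem}

\begin{rem}
The idea of applying Drinfeld's theorem on closed fibres and reaching the generic fibre through a Hom scheme of finite type is due to Snowden--Tsimerman \cite{ST}, for elliptic curves over a curve over a number field. Krishnamoorthy--Yang--Zuo \cite{KYZ} extended it to abelian varieties, and pointed out the use of specialization of the prime-to-$p$ fundamental group. Their argument is the closest to ours. They bound heights by making the Kodaira--Spencer map generically invertible, working at primes that split completely in the trace field. Here $p$ cannot be chosen, and Proposition \ref{prop:height} is the substitute. Lemma \ref{lem:cusp} replaces their moduli spaces of maps modulo $l^k$. For a height bound up to isogeny that needs no degeneration but depends on the curve, see \cite{BST,Cheng}.
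\end{rem}

\section{Preliminaries}

For a field $K$ we write $G_K$ for its absolute Galois group, and we regard lisse sheaves on a smooth connected variety with function field $K$ as representations of $G_K$. An abelian variety is \emph{totally degenerate} at a discrete valuation if the identity component of the special fibre of its N\'eron model is a torus. All our abelian varieties originate in the following theorem.

\begin{thm}[Drinfeld]\label{thm:drinfeld}
Let $C$ be a smooth, geometrically connected, affine curve over a finite field. Let $L$ be an irreducible lisse $\Qlbar$-sheaf on $C$ of rank 2 and determinant $\Qlbar(-1)$, on which the inertia group at some point at infinity has infinite image. Then $L$ is a summand of $H^1(B)$ for an abelian scheme $B\to C$.
\end{thm}

The sources are \cite{Dr77,Dr83}; this formulation is extracted in \cite[Proof of Proposition 19, Remark 20]{ST}.

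\begin{defn}\label{def:companion}
Let $\calE$ and $\calF$ be coefficient objects on a smooth variety $Y/\Fq$ whose Frobenius polynomials have algebraic coefficients. Let $\iota$ be an isomorphism from the coefficient field of $\calE$ to that of $\calF$, not assumed continuous. We call $\calF$ an \emph{$\iota$-companion} of $\calE$ if $P_y(\calF,t)=\iota P_y(\calE,t)$ for all closed points $y$.
\end{defn}

\begin{thm}\label{thm:companions}
Let $Y/\Fq$ be a smooth connected variety and let $\lambda\in\{l,p\}$.
\begin{enumerate}
\item Let $\calE$ be an irreducible coefficient object of rank 2 and determinant $\Qlambar(-1)$. The coefficients of the $P_y(\calE,t)$ generate a number field, and for each $\iota\colon\Qlambar\xrightarrow{\sim}\Qlbar$ there is a lisse $\iota$-companion ${}^\iota\calE$.
\item Companions of irreducible objects are irreducible. Two semisimple $\iota$-companions of the same object are isomorphic.
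\item Let $Y$ be dense and open in a smooth variety $\bar Y$. If one of two semisimple companions on $Y$ extends to $\bar Y$, then so does the other.
\end{enumerate}
\end{thm}

Part (1) is, after a constant twist, a case of the results of Deligne \cite{Del}, Drinfeld \cite{Dr12}, Abe--Esnault \cite[Theorem 4.2]{AE} and Kedlaya \cite[Theorem 0.4.1]{Ked}, which build on the work of Lafforgue and Abe. Parts (2) and (3) are \cite[Theorem 3.3.1, Corollary 3.3.3]{Ked}. A lisse sheaf $L$ as in (1) thus has finitely many $l$-adic companions ${}^\iota L$, $\iota\in\Aut(\Qlbar)$, up to isomorphism.

The first lemma reduces Theorem \ref{thm:ladic} to finding $L$ in the cohomology of any abelian variety. It combines arguments familiar from Ribet's work \cite{Rib75,Rib76}.

\begin{lem}\label{lem:simple}
Let $Y/\Fq$ be a smooth connected variety with function field $K$, and let $L$ be an irreducible lisse sheaf on $Y$ of rank 2 and determinant $\Qlbar(-1)$. Suppose that inertia at a discrete valuation $v$ of $K$ has infinite image on $L$, and that $\Hom_{G_K}(L,H^1(B))\neq0$ for an abelian variety $B/K$. Then there is an abelian variety $A/K$ such that
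\begin{enumerate}
\item $\End(A)\otimes\QQ$ is a field, whose eigenspaces in $H^1(A)$ are the $l$-adic companions of $L$, each occurring once;
\item $A$ becomes totally degenerate at $v$ over a finite extension of $K$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a $K$-simple isogeny factor $A$ of $B$ with $L\subset H^1(A)$. Let $E$ be the centre of the division algebra $R=\End(A)\otimes\QQ$, and write $[R:E]=m^2$. By the Tate isogeny theorem over finitely generated fields \cite[XII, Th\'eor\`eme 2.5]{MB}, the representation $H^1(A)$ is semisimple with commutant $R^{\mathrm{op}}\otimes\Qlbar$. Hence
\[
H^1(A)=\bigoplus_{\tau\colon E\to\Qlbar}V_\tau^{\oplus m},
\]
where the $V_\tau$ are irreducible and pairwise non-isomorphic, and $E$ acts on $V_\tau$ through $\tau$.

Spread $A$ out over a dense open subset of $Y$, and let $y$ be a closed point of it. For $z\in E$, the number
\[
\tr(z\Fr_y\mid H^1(A))=m\sum_\tau\tau(z)\tr(\Fr_y\mid V_\tau)
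\]
is the trace of an element of $\End(A_y)\otimes\QQ$, so it is rational. As a function of $z$ it therefore equals $m\tr_{E/\QQ}(za_y)$ for some $a_y\in E$. Linear independence of the $\tau$ gives $\tr(\Fr_y\mid V_\tau)=\tau(a_y)$. If $L=V_{\tau_0}$, then $V_{\iota\tau_0}\cong{}^\iota L$ by Chebotarev's theorem. So the $V_\tau$ are exactly the companions of $L$, and $\dim A=m[E:\QQ]$.

Pass to a finite extension over which $A$ is semistable at a place above $v$, and let $r$ be the toric rank of the reduction. Since inertia has infinite image, $r>0$. The rational character group of the torus is a nonzero vector space over $R$, so
\[
m^2[E:\QQ]\leq r\leq\dim A=m[E:\QQ].
\]
Thus $m=1$ and $r=\dim A$.
\end{proof}

By a \emph{family of curves} over $T$ we mean the complement $C=\bar C\setminus D$ of finitely many disjoint sections in a smooth projective $\bar C\to T$ with geometrically connected fibres of dimension one. The next lemma is a form of Grothendieck's specialization theorem \cite[XIII]{SGA1}.

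\begin{lem}\label{lem:specialization}
Let $T/\Fq$ be smooth and connected, let $C\to T$ be a family of curves, and let $\Gamma$ be a pro-$l$ quotient of $\pi_1(C)$. Up to conjugacy, the image of $\pi_1(C_t)$ in $\Gamma$ does not depend on the geometric point $t$ of $T$. The same holds for the image of the inertia group of $C_t$ at a given section in $D$.
\end{lem}

\begin{proof}
By compactness we may assume that $\Gamma$ is finite. Let $\bar C'$ be the normalization of $\bar C$ in the corresponding cover, which is tame along $D$. By Abhyankar's lemma \cite[XIII, \S5]{SGA1}, $\bar C'$ is smooth and proper over $T$, and the reduced preimage of each section in $D$ is finite \'etale over $T$. The connected components of the geometric fibres of $\bar C'\to T$ then also form a finite \'etale $T$-scheme. The group $\Gamma$ acts transitively on the fibres of each of these finite \'etale schemes, and the subgroups in question are the stabilizers.
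\end{proof}

Specialization controls only geometric monodromy. The following lemma shows that a unipotent cusp takes care of the rest.

\begin{lem}\label{lem:cusp}
Let $C=\bar C\setminus D$ be a family of curves over a field $k$ of characteristic $p$, and let $\infty\in D$. Let $L$ be a lisse sheaf on $C$ of rank 2 and determinant $\Qlbar(-1)$, irreducible on $C_{\bar k}$, with nontrivial unipotent monodromy at $\infty$. Let $B\to C$ be an abelian scheme that is semistable at $\infty$. Then $\pi_1(C)$ acts on
\[
W:=\Hom_{\pi_1(C_{\bar k})}(L,H^1(B))
\]
through a finite quotient.
\end{lem}

\begin{proof}
Let $I\subset G$ be the inertia and decomposition groups at $\infty$. As $\infty$ is rational, $G$ surjects onto $G_k$, so it suffices to treat the action of $G$. For a representation $V$ of $G$, put $V_0=\sum_{\gamma\in I}(\gamma-1)V$. Then $L_0$ is a line. Nonzero elements of $W$ are injective, so restriction gives a $G$-equivariant embedding $W\subset\Hom(L_0,H^1(B)_0)$. We show that $G$ has finite image on both $L_0$ and $H^1(B)_0$.

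Let $\chi$ and $\chi'$ be the characters of $G$ on $L_0$ and $L/L_0$, and let $\varepsilon$ be the cyclotomic character. The map $\gamma\mapsto\gamma-1$ factors through the maximal pro-$l$ quotient $\ZZ_l(1)$ of $I$, and gives a nonzero equivariant map $\ZZ_l(1)\to\Hom(L/L_0,L_0)$. Hence $\chi/\chi'=\varepsilon$. Since $\chi\chi'=\varepsilon^{-1}$, we get $\chi^2=1$.

A polarization identifies $H^1(B)$ with $V_l(B)\otimes\Qlbar(-1)$. By semistability and the orthogonality theorem \cite[IX, 2.4, 3.5]{SGA7}, $V_l(B)_0$ lies in the rational Tate module of the maximal torus of the reduction of $B$. So $H^1(B)_0$ embeds in the cocharacter group of this torus tensored with $\Qlbar$, on which $G$ has finite image.
\end{proof}

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:ladic} and Corollary \ref{cor:padic}}

\begin{proof}[Proof of Theorem \ref{thm:ladic}]
Let $K$ be the function field of $X$, let $2g$ be the rank of $\LL$, and put $n=l^2$. Fix a $\pi_1(X)$-stable lattice $\Lambda\subset\LL$.

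\medskip
\textbf{Step 1: \emph{fibring in curves.}} Apply de Jong's theorem \cite[Theorem 4.1]{dJ} to a connected finite \'etale cover of $X$ that trivializes $\Lambda/n\Lambda$. We get an alteration $X'\to X$ such that $X'$ is open in a smooth projective $\bar X'$ and $\pi_1(X')$ acts trivially on $\Lambda/n\Lambda$. The image of $\pi_1(X')$ on $\LL$ is then pro-$l$. Its quasi-unipotent elements are unipotent, because $1$ is the only root of unity in $1+n\overline{\ZZ}_l$.

By hypothesis $L$ does not extend to $\bar X'$. By purity it is ramified along a prime divisor $Z\subset\bar X'$. Grothendieck's monodromy theorem \cite[Appendix]{SeTa} shows that inertia at $Z$ acts unipotently, and hence with infinite image.

Lift a transcendence basis of $\Fq(Z)$ to $\mathcal O_{\bar X',Z}$. The lifts generate a subfield $k_0\subset\Fq(X')$ on which the valuation $v_Z$ is trivial, and over which $\Fq(X')$ has transcendence degree one. A compositum of $\Fq(X')$ and $\bar k_0$ is the function field of a smooth projective curve over $\bar k_0$, and a dense open subset of this curve maps to $X'$. Descend the curve, the map and the finitely many missing points to a finite extension $k$ of $k_0$, and spread out. We obtain a smooth connected $S/\Fq$ with function field $k$, a family of curves $C=\bar C\setminus D$ over $S$, and a dominant, generically finite map $C\to X'$.

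An extension of $v_Z$ to the function field of $C$ is trivial on $k$, so it is a point of $\bar C_k$. There $L$ has infinite unipotent monodromy, so this point is given by a section $\infty$ in $D$. The image of $\pi_1(C_{\bar k})$ is normal in an open subgroup of $\pi_1(X)$, so $L|_{C_{\bar k}}$ is semisimple. It has rank 2 and its monodromy contains a nontrivial unipotent element, so it is irreducible. By Lemma \ref{lem:specialization}, on \emph{every} geometric fibre of $C\to S$ the sheaf $L$ is irreducible, with nontrivial unipotent monodromy at $\infty$.

\medskip
\textbf{Step 2: \emph{abelian schemes of bounded height on the closed fibres.}} Let $s\in S$ be a closed point. Apply Theorem \ref{thm:drinfeld} and Lemma \ref{lem:simple} to $L|_{C_s}$ and the place $\infty$, and call the resulting abelian variety $A_s$. The companions of $L|_{C_s}$ are the restrictions of those of $L$, so $H^1(A_s)$ is a summand of $\LL|_{C_s}$. In particular $\dim A_s\leq g$, and $A_s$ extends to an abelian scheme over $C_s$ by the N\'eron--Ogg--Shafarevich criterion.

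The $\ZZ_l$-algebra generated by the operators $(\gamma-1)/n$, for $\gamma\in\pi_1(C_s)$, preserves $\Lambda$. It therefore has bounded image in $\End(H^1(A_s))$, and preserves a $\ZZ_l$-lattice in the cohomology of $A_s$ with $\QQ_l$-coefficients. This lattice is stable under $\pi_1(C_s)$ and trivial modulo $n$. After the corresponding $l$-power isogeny, $A_s[n]$ is constant. By Raynaud's criterion \cite[IX, 4.7]{SGA7}, an abelian variety with constant $n$-torsion is semistable. So $A_s$ is semistable along $D$, and it is totally degenerate at $\infty$ by Lemma \ref{lem:simple}(2).

Let $\bar s$ be an $\overline{\FF}_q$-point above $s$. Over $C_{\bar s}$, replace $A_s$ by the abelian scheme given by Proposition \ref{prop:height}; a $p$-power isogeny does not change the $n$-torsion. Put $B_s=(A_s\times A_s^t)^4$. By Zarhin's trick \cite[IX, Lemme 1.1]{MB} it has a principal polarization. Its $n$-torsion is constant, $H^1(B_s)$ contains $L|_{C_{\bar s}}$, and its height satisfies
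\[
h(B_s)\leq d:=8gp^{g-1}\,\bigl|\deg\Omega^1_{\bar C_{\bar s}}(D)\bigr|.
\]
The number $d$ does not depend on $s$.

\medskip
\textbf{Step 3: \emph{passing to the generic fibre.}} Let $\mathscr A/\Fq$ be the fine moduli scheme of principally polarized abelian varieties of dimension at most $8g$ with full level $n$ structure. Its minimal compactification $\mathscr A^*$ is projective and carries an ample line bundle $\alpha$ with the following property: if a map $\varphi$ from a smooth projective curve to $\mathscr A^*$ generically classifies an abelian scheme $B$, then $\deg\varphi^*\alpha=h(B)$ \cite[V, Theorem 2.5]{FC}.

Maps of degree at most $d$ from fibres of $\bar C\to S$ to $\mathscr A^*$ are parametrized by an $S$-scheme of finite type \cite[\S4c]{FGA}. By Chevalley's theorem, those that send the fibre of $C$ into $\mathscr A$ form a constructible subset. Write it as a finite union of smooth, connected, locally closed subschemes. Choose a closed point $s\in S$ outside the images of those pieces that do not dominate $S$. Then $B_s$ defines a geometric point $t$ of a piece $T$ that does dominate $S$. The universal map $C_T\to\mathscr A$ gives an abelian scheme $B\to C_T$ with constant $n$-torsion, whose restriction to $C_t$ is $B_s$.

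Let $\eta$ be a closed point of the generic fibre of $T\to S$, so that the function field of $C_\eta$ is finite over $K$. The sheaf $L\oplus H^1(B)$ on $C_T$ has pro-$l$ monodromy. Lemma \ref{lem:specialization} gives
\[
\dim\Hom_{\pi_1(C_{\bar\eta})}(L,H^1(B))=\dim\Hom_{\pi_1(C_t)}(L,H^1(B))>0.
\]
By Raynaud's criterion $B|_{C_\eta}$ is semistable at $\infty$. By Lemma \ref{lem:cusp}, an open subgroup of $\pi_1(C_\eta)$ acts trivially on the space on the left. We have thus found a finite extension $K'/K$ and an abelian variety $B'/K'$ with $\Hom_{G_{K'}}(L,H^1(B'))\neq0$.

\medskip
\textbf{Step 4: \emph{descent to $K$.}} For large $r$, the Frobenius twist $B'^{(p^r)}$ is defined over the separable closure of $K$ in $K'$. It is isogenous to $B'$, so we may assume that $K'/K$ is separable. The Weil restriction $B''$ of $B'$ to $K$ is then an abelian variety, and $H^1(B'')$ is induced from $H^1(B')$. Frobenius reciprocity gives $\Hom_{G_K}(L,H^1(B''))\neq0$. Apply Lemma \ref{lem:simple} with $v=v_Z|_K$, and spread the resulting abelian variety out over a dense open $U\subset X$.
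\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:padic}]
Fix an isomorphism $\sigma\colon\Qpbar\to\Qlbar$.

\medskip
\textbf{Step 1: \emph{one irreducible object.}} Let $\calE_1$ be as in Corollary \ref{cor:padic} and put $L_1={}^\sigma\calE_1$. By Theorem \ref{thm:companions}, $L_1$ is irreducible of rank 2 and determinant $\Qlbar(-1)$. We transfer the monodromy condition in the same way as \cite{KP}. Let $f\colon X'\to X$ be an alteration as in Definition \ref{def:infinite}. Semisimplicity can be tested on a dense open subset, since restriction is fully faithful and preserves irreducibility \cite[Lemma 1.1.2]{Ked}. Generically $f$ is composed of a finite \'etale map, which preserves semisimplicity, and a factor of a power of Frobenius, which induces an equivalence. So $f^*\calE_1$ and $f^*L_1$ are semisimple, and $f^*L_1$ does not extend to $\bar X'$ by Theorem \ref{thm:companions}(3).

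Theorem \ref{thm:ladic} therefore applies to $L_1$. Let $A_1\to U$ be the abelian scheme it provides, and put $E=\End(A_1)\otimes\QQ$. The $F$-isocrystal $\DD(A_1[p^\infty])\otimes\Qpbar$ is overconvergent \cite[Th\'eor\`eme 7]{Et}. Decompose it into eigenspaces $\mathcal D_\tau$, indexed by the embeddings $\tau\colon E\to\Qpbar$.

An endomorphism of an abelian variety over a finite field has the same trace on crystalline and $l$-adic $H^1$ \cite[Theorem 2]{KM}. Apply this to $z\Fr_x^r$, for $x\in U$ closed, $z\in E$ and $r\geq0$. Then extend linearly in $z$ to the idempotents of $E\otimes\Qpbar$. We find that the $\sigma\tau$-eigenspace of $H^1(A_1)$ is a $\sigma$-companion of $\mathcal D_\tau$. By Theorem \ref{thm:companions}(2), every $\mathcal D_\tau$ is irreducible and one of them is $\calE_1|_U$. This proves Corollary \ref{cor:padic}. It also shows that $\DD(A_1[p^\infty])\otimes\Qpbar$ is semisimple, with $\sigma$-companion $H^1(A_1)$.

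\medskip
\textbf{Step 2: \emph{multiplicities.}} Let $\calE=\bigoplus_i\calE_i^{m_i}$ be the isotypic decomposition of the isocrystal in Theorem \ref{thm:main}. Let $L_i$ and $A_i$ be attached to $\calE_i$ by Step 1, over a common open set $U$. The sheaf $\bigoplus_iL_i^{m_i}$ has rational Frobenius polynomials, so it is isomorphic to $\bigoplus_i({}^\iota L_i)^{m_i}$ for every $\iota\in\Aut(\Qlbar)$. Thus every companion of $L_i$ occurs in it with multiplicity $m_i$. Choose a set $J$ containing one index from each class of companions, and put $A=\prod_{i\in J}A_i^{m_i}$. Then $H^1(A)\cong\bigoplus_iL_i^{m_i}|_U$. Both $\DD(A[p^\infty])\otimes\Qpbar$ and $\calE|_U$ are semisimple $\sigma^{-1}$-companions of this sheaf, so they are isomorphic.
\end{proof}

\appendix
\section{Heights of totally degenerate abelian varieties}\label{app}

\begin{setup}\label{setup}
Let $\bar C$ be a smooth, projective, connected curve over an algebraically closed field $k$ of characteristic $p$. Let $D\subset\bar C$ be a finite set of closed points and let $\infty\in D$. Put $C=\bar C\setminus D$ and $\Omega=\Omega^1_{\bar C}(D)$. Let $K=k(C)$, with completion $K_\infty=k((z))$ at $\infty$.

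Let $A\to C$ be an abelian scheme of dimension $g\geq1$, semistable along $D$. The Lie algebras $\g$ and $\g'$ of the N\'eron models of $A$ and its dual $A^t$ are vector bundles on $\bar C$. The \emph{height} of $A$ is $h(A)=\deg\g^\vee$. From now on we assume that $A$ is totally degenerate at $\infty$. All these hypotheses are invariant under isogenies over $K$.
\end{setup}

We use two standard facts, which for $g=1$ describe the Tate curve.

\begin{thm}\label{thm:uniformization}
In Setup \ref{setup}, there are free abelian groups $M$ and $N$ of rank $g$ and a bilinear map $Q\colon M\times N\to K_\infty^\times$, with $\ord Q$ non-degenerate, such that the following hold.
\begin{enumerate}
\item As rigid analytic groups over $K_\infty$, we have $A=\Hom(M,\mathbb G_m)/N$ and $A^t=\Hom(N,\mathbb G_m)/M$, the lattices being embedded by $Q$. In particular, over $K_\infty$ the duals of $\g$ and $\g'$ become $M\otimes K_\infty$ and $N\otimes K_\infty$.
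\item The Kodaira--Spencer class of $A$ extends to a section $\kappa\in H^0(\bar C,\g\otimes\g'\otimes\Omega)$. With a suitable sign convention, $\kappa(x,y)=\dlog Q(x,y)$ for $x\in M$ and $y\in N$.
\end{enumerate}
\end{thm}

For (1) see \cite[\S\S1--2]{BL}. For (2) see \cite[III, \S9]{FC} or \cite[\S4.6]{Lan}.

\begin{prop}\label{prop:height}
In Setup \ref{setup}, after replacing $A$ by its image under an isogeny of $p$-power degree, both $h(A)$ and $h(A^t)$ are at most $gp^{g-1}|\deg\Omega|$.
\end{prop}

The link between separable $p$-torsion and the Kodaira--Spencer map, used in Step 1 below, goes back to Voloch \cite{Vol}; see also \cite{Ros20}. Step 2 is a case of R\"ossler's semipositivity theorem for ordinary abelian varieties \cite{Ros15}. Step 3 is a vector form of the argument behind Moore's determinant.

\begin{proof}
\textbf{Step 1: \emph{choosing $A$.}} Let $\Delta(A)$ be the absolute value of the determinant of $\ord Q$. It is a positive integer, and $\Delta(A)=\Delta(A^t)$. Choose $A$ in its $p$-power isogeny class with $\Delta(A)$ minimal. Then $A^t$ is minimal in its own class.

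Put $\TT=\Hom(M,\mathbb G_m)$ and $N'=\{u\in\TT(K_\infty^{\mathrm{sep}}):u^p\in N\}$. The $p$th power map is injective and Galois equivariant, so $N'$ is a lattice in $\TT(K_\infty)$ containing $N$. We have
\[
N'/N=A[p](K_\infty^{\mathrm{sep}})=A[p](K^{\mathrm{sep}}),
\]
where the second equality holds because $K_\infty/K$ is separable. So $N'/N$ is an \'etale subgroup of $A$ defined over $K$. The quotient of $A$ by it is uniformized by $\TT/N'$, and has invariant $\Delta(A)/[N':N]$. By minimality, $N'=N$.

Suppose now that $y\in N$ satisfies $\kappa(x,y)=0$ for all $x\in M$. The kernel of $\dlog$ on $K_\infty^\times$ consists of the $p$th powers, so $y$ is a $p$th power in $\TT(K_\infty)$. As $N'=N$, this means that $y\in pN$. The same argument applies to $A^t$. Choose bases $(x_i)$ of $M$ and $(y_j)$ of $N$, and write $\kappa(x_i,y_j)=a_{ij}\,dz/z$. We have shown:
\begin{equation}\label{eq:kernel}
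\text{neither kernel of the matrix $(a_{ij})$ contains a nonzero vector of $\FF_p^g$.}
\end{equation}
This statement is symmetric in $A$ and $A^t$, so it suffices to deduce from it the bound on $h(A)$.

\medskip
\textbf{Step 2: \emph{subsheaves of $\g'$ have degree at most $0$.}} Let $\Phi$ be the absolute Frobenius of $\bar C$. Taking $p$th powers of invariant derivations defines linear maps $\psi\colon\Phi^*\g\to\g$ and $\psi'\colon\Phi^*\g'\to\g'$. On $\mathbb G_m$ the derivation $u\,\partial/\partial u$ is its own $p$th power. Hence over $K_\infty$, in the bases dual to $(x_i)$ and $(y_j)$, both maps are given by the identity matrix. In particular $\psi'$ is injective. If $\calF$ is a subsheaf of $\g'$, then so is $(\Phi^r)^*\calF$ for every $r$, and its degree is $p^r\deg\calF$. The degrees of subsheaves of a vector bundle are bounded above, so $\deg\calF\leq0$.

\medskip
\textbf{Step 3: \emph{Frobenius twists of $\kappa$.}} Using $\Phi^*\Omega=\Omega^{\otimes p}$, define sections
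\[
\kappa_r\in H^0(\bar C,\g\otimes\g'\otimes\Omega^{\otimes p^r}),\qquad
\kappa_0=\kappa,\qquad\kappa_{r+1}=(\psi\otimes\psi'\otimes1)(\Phi^*\kappa_r).
\]
Over $K_\infty$ the matrix of $\kappa_r$ is $(a_{ij}^{p^r})$. We claim that the map
\begin{equation}\label{eq:embedding}
(\kappa_0,\dots,\kappa_{g-1})\colon\g^\vee\longrightarrow\bigoplus_{r=0}^{g-1}\g'\otimes\Omega^{\otimes p^r}
\end{equation}
is injective. Let $W_r\subset K_\infty^g$ be the common kernel of $\kappa_0,\dots,\kappa_{r-1}$, with $W_0=K_\infty^g$. For a subspace $W$, let $W^{(p)}$ be its Frobenius pullback, that is, the span of the coordinatewise $p$th powers of its elements. Then $W_{r+1}=W_1\cap W_r^{(p)}$. So the decreasing sequence $(W_r)$ is constant as soon as two consecutive terms agree, and therefore $W_g=W_{g+1}\subset W_g^{(p)}$. Comparing dimensions gives $W_g=W_g^{(p)}$. By uniqueness, the reduced echelon basis of $W_g$ has entries in $\FF_p$. Since $W_g\subset W_1$, statement \eqref{eq:kernel} forces $W_g=0$, which proves the claim.

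By \eqref{eq:embedding}, $\g^\vee$ has a filtration whose $r$th graded piece is a subsheaf of $\g'\otimes\Omega^{\otimes p^r}$, say of rank $e_r$, with $\sum e_r=g$. Step 2 now gives
\[
h(A)\leq\sum_{r=0}^{g-1}e_r\,p^r\deg\Omega\leq gp^{g-1}|\deg\Omega|.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AE}
T.~Abe and H.~Esnault.
A Lefschetz theorem for overconvergent isocrystals with Frobenius structure.
\emph{Ann. Sci. \'Ec. Norm. Sup\'er.}, 52(5):1243--1264, 2019.

\bibitem{BST}
B.~Bakker, A.~N. Shankar, and J.~Tsimerman.
Finiteness of function field-valued points on exceptional Shimura varieties.
arXiv:2511.18206, 2025.

\bibitem{BL}
S.~Bosch and W.~L\"utkebohmert.
Degenerating abelian varieties.
\emph{Topology}, 30(4):653--698, 1991.

\bibitem{Cheng}
H.~Cheng.
Positivity of Hodge bundles and rigidity of modular morphisms in positive characteristic.
arXiv:2612.10067, 2026.

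\bibitem{dJ}
A.~J. de~Jong.
Smoothness, semi-stability and alterations.
\emph{Publ. Math. IH\'ES}, 83:51--93, 1996.

\bibitem{Del}
P.~Deligne.
Finitude de l'extension de $\QQ$ engendr\'ee par des traces de Frobenius, en caract\'eristique finie.
\emph{Mosc. Math. J.}, 12(3):497--514, 2012.

\bibitem{Dr77}
V.~G. Drinfeld.
Elliptic modules. II.
\emph{Math. USSR Sb.}, 31:159--170, 1977.

\bibitem{Dr83}
V.~G. Drinfeld.
Two-dimensional $l$-adic representations of the fundamental group of a curve over a finite field and automorphic forms on $\mathrm{GL}(2)$.
\emph{Amer. J. Math.}, 105:85--114, 1983.

\bibitem{Dr12}
V.~G. Drinfeld.
On a conjecture of Deligne.
\emph{Mosc. Math. J.}, 12(3):515--542, 2012.

\bibitem{Et}
J.-Y. \'Etesse.
Descente \'etale des $F$-isocristaux surconvergents et rationalit\'e des fonctions $L$ de sch\'emas ab\'eliens.
\emph{Ann. Sci. \'Ec. Norm. Sup\'er.}, 35(4):575--603, 2002.

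\bibitem{FC}
G.~Faltings and C.-L. Chai.
\emph{Degeneration of abelian varieties}.
Ergeb. Math. Grenzgeb. (3) 22. Springer, 1990.

\bibitem{FGA}
A.~Grothendieck.
Techniques de construction et th\'eor\`emes d'existence en g\'eom\'etrie alg\'ebrique IV: les sch\'emas de Hilbert.
\emph{S\'eminaire Bourbaki}, expos\'e 221, 1961.

\bibitem{SGA1}
A.~Grothendieck et al.
\emph{Rev\^etements \'etales et groupe fondamental (SGA 1)}.
Lecture Notes in Math. 224. Springer, 1971.

\bibitem{SGA7}
A.~Grothendieck et al.
\emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique (SGA 7 I)}.
Lecture Notes in Math. 288. Springer, 1972.

\bibitem{KM}
N.~M. Katz and W.~Messing.
Some consequences of the Riemann hypothesis for varieties over finite fields.
\emph{Invent. Math.}, 23:73--77, 1974.

\bibitem{Ked}
K.~S. Kedlaya.
\'Etale and crystalline companions, I.
\emph{\'Epijournal G\'eom. Alg\'ebrique}, 6, Article 20, 2022.
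Statement numbers are those of the preprint arXiv:1811.00204, as cited in \cite{KP}.

\bibitem{KedII}
K.~S. Kedlaya.
\'Etale and crystalline companions, II.
arXiv:2008.13053.

\bibitem{KP}
R.~Krishnamoorthy and A.~P\'al.
Rank 2 local systems and abelian varieties II.
\emph{Compos. Math.}, 158, 2022. arXiv:2003.07831.

\bibitem{KYZ}
R.~Krishnamoorthy, J.~Yang, and K.~Zuo.
Constructing abelian varieties from rank 2 Galois representations.
\emph{Compos. Math.}, 160, 2024. arXiv:2208.01999.

\bibitem{Lan}
K.-W. Lan.
\emph{Arithmetic compactifications of PEL-type Shimura varieties}.
London Math. Soc. Monographs 36. Princeton University Press, 2013.

\bibitem{MB}
L.~Moret-Bailly.
\emph{Pinceaux de vari\'et\'es ab\'eliennes}.
Ast\'erisque 129, 1985.

\bibitem{Rib75}
K.~A. Ribet.
Endomorphisms of semi-stable abelian varieties over number fields.
\emph{Ann. of Math.}, 101:555--562, 1975.

\bibitem{Rib76}
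K.~A. Ribet.
Galois action on division points of abelian varieties with real multiplications.
\emph{Amer. J. Math.}, 98:751--804, 1976.

\bibitem{Ros15}
D.~R\"ossler.
On the group of purely inseparable points of an abelian variety defined over a function field of positive characteristic.
\emph{Comment. Math. Helv.}, 90:23--32, 2015.

\bibitem{Ros20}
D.~R\"ossler.
On the group of purely inseparable points of an abelian variety defined over a function field of positive characteristic, II.
\emph{Algebra Number Theory}, 14(5):1123--1173, 2020.

\bibitem{SeTa}
J.-P. Serre and J.~Tate.
Good reduction of abelian varieties.
\emph{Ann. of Math.}, 88:492--517, 1968.

\bibitem{ST}
A.~Snowden and J.~Tsimerman.
Constructing elliptic curves from Galois representations.
\emph{Compos. Math.}, 154(10):2045--2054, 2018.

\bibitem{Vol}
J.~F. Voloch.
Diophantine approximation on abelian varieties in characteristic $p$.
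\emph{Amer. J. Math.}, 117:1089--1095, 1995.

\end{thebibliography}

\end{document}
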